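# Static and rotating decoupled black holes without inner horizons that obey the energy conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed-form family of hairy black holes from every subextremal Kerr–Newman or Kerr–Newman–de Sitter seed with nonzero spin or charge. The new source is separately conserved and satisfies the dominant and strong energy conditions at every point. The solutions have no inner horizon. Their Kruskal extension is globally hyperbolic, and every causal geodesic that enters the black hole ends at a strong spacelike curvature singularity. Outside the event horizon they can be made arbitrarily close to the seed. We also show that the usual Kerr–Schild deformation cannot remove the inner horizon without violating the null energy condition. The construction avoids this obstruction by combining a radial deformation with a conformal one.

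## I. Introduction

Horizon-scale observations are consistent with the Kerr geometry outside black holes (BHs) [1]. Inside, that geometry has a Cauchy horizon, beyond which the initial data no longer determine the solution. The same is true of the Reissner–Nordström and Kerr–Newman (KN) BHs. Decaying perturbations are blueshifted at this surface and turn it into a weak null singularity [2]. It is natural to ask whether stationary hair can remove it altogether, and what kind of matter this requires.

For static BHs several mechanisms are known. They include dilaton fields [3], charged scalars [4], nonlinear electrodynamics [5] and integrable singularities [6]. Less is known with rotation. Ye, Li, Yang and Li [7] proved that the strong energy condition allows at most one nondegenerate inner Killing horizon, which leaves the Cauchy horizon itself undecided. Interiors with synchronized scalar hair have been studied numerically, and smooth inner horizons have been excluded for a class of scalar models [8], but those solutions are not known in closed form. Explicit metrics without an inner horizon have been obtained by letting the spin parameter depend on the radius [9].

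León, Mishra, Gómez-Leyton and Tello-Ortiz [10] approached the problem through gravitational decoupling (GD) [11]. They added a term $l/r^n$, with $n\ge3$, to the metric function, and found that suitable values $l<0$ remove the inner horizon of both static and rotating BHs. As we show below, this forces a violation of the null energy condition, and the energy density becomes negative near the singularity. The Kerr interior without a Cauchy horizon found more recently by Ovalle [12] also has negative energy density.

Here we remove the inner horizon while keeping the null, weak, strong and dominant energy conditions (NEC, WEC, SEC, DEC) everywhere. The result covers the whole subextremal range, and the hair can be arbitrarily weak in the exterior. To our knowledge these are the first closed-form rotating BHs in four dimensions with these properties. For $\Lambda>0$ the family reduces to the true KN–de Sitter metric, which the rotating family of [10] does not.

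Two ingredients come from earlier work. A fractional power that vanishes at the former inner horizon is the mechanism of the static dilaton BHs [3]. Conformal rescalings of Kerr-like metrics have been used for regular BHs [13] and for approximate accreting interiors [14].

Section II derives the decoupled source. Section III proves the Kerr–Schild obstruction, presents the solutions and establishes the energy conditions in the static case. Section IV treats rotation and the global structure, and Section V concludes. We use signature $(-,+,+,+)$ and units $c=G_N=1$. Primes denote $d/dr$, and products of one-forms are symmetrized.

## II. Gravitational decoupling

We write the field equations as

$$G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi\,(\tilde T_{\mu\nu}+\theta_{\mu\nu}),\qquad \Lambda\ge0, \tag{1}$$

where $\tilde T_{\mu\nu}$ is the Maxwell stress tensor and $\theta_{\mu\nu}$ is the new source. Energy conditions refer to the right-hand side. Define

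$$\Sigma=r^2+a^2\cos^2\vartheta,\qquad \Delta_\vartheta=1+\tfrac{\Lambda}{3}a^2\cos^2\vartheta,\qquad \Xi=1+\tfrac{\Lambda}{3}a^2,$$

$$\omega=dt-a\sin^2\vartheta\,d\phi,\qquad \chi=(r^2+a^2)\,d\phi-a\,dt .$$

The angle $\phi$ has period $2\pi/\Xi$, which makes the axis regular. We consider metrics with two free functions $\Omega(r)>0$ and $\Delta(r)$:

$$g=\Omega^2\bar g,\qquad \bar g=\gamma_\parallel+\gamma_\perp, \tag{2}$$

$$\gamma_\parallel=-\frac{\Delta}{\Sigma}\omega^2+\frac{\Sigma}{\Delta}dr^2,\qquad 
\gamma_\perp=\frac{\Sigma}{\Delta_\vartheta}d\vartheta^2+\frac{\Delta_\vartheta\sin^2\vartheta}{\Sigma}\chi^2 .$$

The seed has $\Omega=1$ and $\Delta=\Delta_0$, where

$$\Delta_0=(r^2+a^2)\left(1-\tfrac{\Lambda}{3}r^2\right)-2Mr+Q^2 . \tag{3}$$

We set $H=\Delta-\Delta_0$ and $F=\Delta/\Sigma$.

Zeros of $\Delta$ at which $\Delta$ and $\Omega>0$ are regular are coordinate singularities. Indeed, let $d\hat t=dt+(r^2+a^2)dr/\Delta$ and $d\hat\phi=d\phi+a\,dr/\Delta$. In these ingoing coordinates $\chi$ keeps its form and $\gamma_\parallel=-F\hat\omega^2+2\hat\omega\,dr$, with $\hat\omega=d\hat t-a\sin^2\vartheta\,d\hat\phi$.

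We keep the electromagnetic potential of the seed, $-Qr\,\omega/\Sigma$. Its field strength is a combination of $\omega\wedge dr$ and $\sin\vartheta\,d\vartheta\wedge\chi$. The Hodge star exchanges these two forms, up to sign, for any $\Delta$ and $\Omega$. The source-free Maxwell equations therefore hold on every metric (2), and

$$8\pi\tilde T=\frac{Q^2}{\Omega^2\Sigma^2}\,(-\gamma_\parallel+\gamma_\perp). \tag{4}$$

By the Bianchi identity, $\theta_{\mu\nu}$ is then conserved by itself. The two sectors interact only through gravity.

The metric $\bar g$ belongs to Carter's class, whose Einstein tensor is known [15]:

$$\bar G+\Lambda\bar g=\frac{Q^2+H-rH'}{\Sigma^2}\,(-\gamma_\parallel+\gamma_\perp)+\frac{H''}{2\Sigma}\,\gamma_\perp . \tag{5}$$

With $u=\Omega'/\Omega$ and $N=u^2-u'$, the conformal transformation law reads

$$G=\bar G+2N\,dr^2-2u\,\bar\nabla\bar\nabla r+\Big[(u^2+2u')F+\frac{2u\Delta'}{\Sigma}\Big]\bar g . \tag{6}$$

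Where $\Delta\neq0$, introduce the $\bar g$-orthonormal coframe

$$e^0=\sqrt{|F|}\,\omega,\quad e^1=\frac{dr}{\sqrt{|F|}},\quad e^2=\sqrt{\frac{\Sigma}{\Delta_\vartheta}}\,d\vartheta,\quad e^3=\sqrt{\frac{\Delta_\vartheta}{\Sigma}}\,\sin\vartheta\,\chi .$$

The timelike element is $e^0$ for $\Delta>0$ and $e^1$ for $\Delta<0$. The Hessian of $r$ is half the Lie derivative of $\bar g$ along $F\partial_r$. Using $d\phi=(\chi+a\omega)/\Sigma$, one finds

$$\bar\nabla\bar\nabla r=\frac{\partial_rF}{2}\gamma_\parallel+\frac{rF}{\Sigma}\gamma_\perp+\frac{2a\sin\vartheta\sqrt{\Delta_\vartheta|\Delta|}}{\Sigma^2}\left(\pm r\,e^0e^3+a\cos\vartheta\,e^1e^2\right), \tag{7}$$

where $\pm$ is the sign of $\Delta$. Also, $2dr^2=F\gamma_\parallel+|F|(e^0e^0+e^1e^1)$. Substitution in (1) gives

$$8\pi\theta=-A\gamma_\parallel+B\gamma_\perp+C\,(e^0e^0+e^1e^1)-\frac{2\Pi}{\sqrt\Sigma}\left(\pm r\,e^0e^3+a\cos\vartheta\,e^1e^2\right), \tag{8}$$

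with

$$A=\frac{H-rH'+Q^2(1-\Omega^{-2})-2ru\Delta}{\Sigma^2}-\frac{u\Delta'+(2u^2+u')\Delta}{\Sigma}+\Lambda(1-\Omega^2), \tag{9}$$

$$A-B=-\frac{H''+6u\Delta'+6(u^2+u')\Delta}{2\Sigma}+2\Lambda(1-\Omega^2), \tag{10}$$

$$C=\frac{N|\Delta|}{\Sigma},\qquad \Pi=\frac{2ua\sin\vartheta\sqrt{\Delta_\vartheta|\Delta|}}{\Sigma^{3/2}} . \tag{11}$$

These expressions are exact.

## III. Black holes

We take a subextremal seed with $a^2+Q^2>0$. Thus $\Delta_0$ has simple positive roots $\tilde r_-<\tilde r_+$ and, if $\Lambda>0$, a third one $\tilde r_c>\tilde r_+$.

### A. Horizon structure

Consider first the Kerr–Schild case $\Omega=1$. Assume that $H\in C^2(0,\infty)$ and that $H/r\to0$ at infinity, so that $M$ remains the mass parameter. Here $C=\Pi=0$, and the NEC for $\theta_{\mu\nu}$ requires $A+B\ge0$. With $q=H-rH'$, this condition on the equator becomes

$$2r^4(A+B)=4q-rq'\ge0 . \tag{12}$$

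Hence $q/r^4$ is nonincreasing. If $q$ were negative at some radius, then $(H/r)'=-q/r^2\ge cr^2$ beyond it, for some $c>0$. This contradicts $H/r\to0$. So $q\ge0$, the function $H/r$ is nonincreasing with limit zero, and

$$\Delta\ge\Delta_0\qquad\text{for all } r>0. \tag{13}$$

Since $\Delta_0(0)=a^2+Q^2>0$, the function $\Delta$ is positive near $r=0$. Any trapped region, where $\Delta<0$, therefore ends at an inner horizon.

*In this class, removing the inner horizon forces $\theta_{\mu\nu}$ to violate the NEC.* If $a\ne0$, one can absorb $Q^2$ into $H$ and reach the same conclusion for the total source.

The static solutions of [10], and the rotating ones with $\Lambda=0$, are of this type, with $H=l\,r^{2-n}$. Their total energy density is $[Q^2+(n-1)l\,r^{2-n}]/(8\pi\Sigma^2)$. For $l<0$ and $n\geq3$ it is negative at small $r$. Thus the DEC cannot hold throughout those spacetimes, contrary to the statement in the conclusions of [10].

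### B. Hairy black holes

We proceed in two steps. The first is a Kerr–Schild deformation that keeps the inner horizon but provides a margin in the energy conditions. Let

$$h=\eta\Big(1-\frac br\Big),\qquad b=\frac{\tilde r_-^3}{6\tilde r_-^2+2a^2},\qquad 0<\eta<\max_{[\tilde r_-,\tilde r_+]}(-\Delta_0), \tag{14}$$

and put $D=\Delta_0+h$. In the notation of [10], $h$ is the sum of an $n=2$ and an $n=3$ term.

The polynomial $rD$ is negative at $0$ and positive at $\tilde r_-$. It is negative at the minimum of $\Delta_0$ on $[\tilde r_-,\tilde r_+]$ and positive at $\tilde r_+$. For $\Lambda=0$ this locates all three roots. For $\Lambda>0$ there is also a negative root and a root $r_c>\tilde r_c$, which accounts for all five. All roots are therefore simple. We denote the two in $(\tilde r_-,\tilde r_+)$ by $r_-<r_+$, and set $r_c=\infty$ if $\Lambda=0$.

The second step removes the horizon at $r_-$. On $r>r_-$ we take

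$$\boxed{\;\Omega=z^{\epsilon},\qquad \Delta=z^{-\epsilon}\Big[\Delta_0+\eta\Big(1-\frac br\Big)\Big],\qquad z=1-\frac{r_-^5}{r^5}\;} \tag{15}$$

**Theorem.** *Fix any such seed and any $\eta$ allowed by (14). There is an $\epsilon_0>0$ such that, for $0<\epsilon\le\epsilon_0$, the solution (2), (15) has the following properties.*

1. *The source $\theta_{\mu\nu}$, and hence the total source, satisfies the DEC and the SEC at every point with $r>r_-$.*
2. *The region $r_-<r<r_c$ has a real-analytic, globally hyperbolic Kruskal extension $\mathcal K=\{UV<1\}\times S^2$. It has a nondegenerate event horizon at $r_+$ and no inner horizon.*
3. *Every causal geodesic that enters the BH reaches $r=r_-$ at finite affine parameter. This boundary is spacelike, the Ricci scalar diverges there uniformly in $\vartheta$, and the singularity is strong in Tipler's sense.*
4. *Every incomplete timelike geodesic of $\mathcal K$ ends at $r=r_-$ or, if $\Lambda>0$, at the regular cosmological horizon. For $\Lambda=0$, $\mathcal K$ has no $C^2$ extension.*

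Both $\eta$ and $\epsilon$ can be arbitrarily small. As they tend to zero, $r_-\to\tilde r_-$. The functions $\Omega-1$ and $H$ then tend to zero with all derivatives, uniformly on $r\ge r_1$, for any $r_1>\tilde r_-$. In ingoing coordinates the metric thus converges to the seed in the exterior and across the event horizon.

For $\Lambda=0$ we have $\Omega=1+O(r^{-5})$ and $H=O(1)$ at infinity. The mass, angular momentum and charge are therefore exactly $M$, $aM$ and $Q$.

### C. Energy conditions

The first step alone would give

$$A_h=\frac{\eta}{\Sigma^2}\Big(1-\frac{2b}{r}\Big),\qquad B_h=\frac{\eta}{\Sigma^2}\Big(1-\frac{3b}{r}-\frac{ba^2\cos^2\vartheta}{r^3}\Big),\qquad \beta\equiv A_h-B_h=\frac{\eta b}{r^3\Sigma}.$$

Our choice of $b$ ensures $3b/r+ba^2/r^3\le\frac12$ for $r\ge\tilde r_-$. It follows that

$$B_h\ge\frac{\eta}{2\Sigma^2}\ge\beta,\qquad A_h\ge2\beta . \tag{16}$$

On $r\ge r_-$, the margin $\beta$ lies between two positive multiples of $r^{-5}$.

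For the second step let $v=z'/z>0$. Since $z''=-6z'/r$,

$$u=\epsilon v,\qquad N=\epsilon^2v^2+\epsilon\Big(v^2+\frac{6v}{r}\Big),\qquad \frac{u^2}{N}\le\frac{\epsilon\,rz'}{rz'+6z}\le\epsilon\,\frac{r_-^5}{r^5}. \tag{17}$$

In particular $C\ge0$. From $\Delta=D/\Omega$ we have $\Omega\Delta'=D'-uD$ and $\Omega\Delta''=D''-2uD'+ND$. Equations (9)–(11) become

$$\Omega A=A_h-\frac{u^2D}{\Sigma}+\mathcal E_1,\qquad \Omega(A-B)=\beta+\Big(\frac N2-u^2\Big)\frac{D}{\Sigma}+\mathcal E_2,\qquad \Omega C=\frac{N|D|}{\Sigma}, \tag{18}$$

where

$$\mathcal E_1=-\frac{(uD)'}{\Sigma}-\frac{ruD}{\Sigma^2}+\frac{(1-\Omega)(\Delta_0-r\Delta_0')+Q^2(\Omega-\Omega^{-1})}{\Sigma^2}+\Lambda\Omega(1-\Omega^2),$$

$$\mathcal E_2=-\frac{2(uD)'}{\Sigma}-\frac{(1-\Omega)\Delta_0''}{2\Sigma}+2\Lambda\Omega(1-\Omega^2).$$

The deformation is not small near $r_-$, so we need bounds that are uniform up to that radius. Assume $\epsilon\le\frac14$. The constants $K_i$ below depend only on the seed and on $\eta$.

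The pole of $v$ at $r_-$ is cancelled by the zero of $D$. Thus $vD$ is a rational function, regular on $[r_-,\infty)$ and $O(r^{-2})$ at infinity. The terms of $\mathcal E_{1,2}$ containing $uD$ are therefore $O(\epsilon r^{-5})$ on the whole range.

Every other term is bounded by a constant times $\Omega^{-1}-1$. By convexity in $\epsilon$,

$$\Omega^{-1}-1\le4\epsilon\,(z^{-1/4}-1)\le4\epsilon\,z^{-1/4}\,\frac{r_-^5}{r^5}.$$

Consequently

$$\mathcal E\equiv|\mathcal E_1|+|\mathcal E_2|\le K_1\,\epsilon\,z^{-1/4}\beta\qquad(r>r_-). \tag{19}$$

Put $W=u^2|D|/\Sigma$, and note that $W\le\Omega C$. We treat two ranges separately.

*The range $r_-<r\le r_+$.* Here $D\le0$, and (18) gives

$$\Omega A=A_h+W+\mathcal E_1,\qquad \Omega\Big(A-B+\frac C2\Big)=\beta+W+\mathcal E_2,\qquad \Omega B=B_h+\frac{\Omega C}{2}+\mathcal E_1-\mathcal E_2 . \tag{20}$$

Because $r_-$ is a simple root, $zv^2|D|$ has a positive limit there. Away from $r_-$, the function $1/z$ is bounded. Hence

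$$\beta\,(1+\epsilon^2/z)\le K_2\,(\beta+W)$$

on the whole interval. Moreover,

$$\epsilon z^{-1/4}=\sqrt\epsilon\,(\epsilon^2/z)^{1/4}\le\sqrt\epsilon\,(1+\epsilon^2/z).$$

By (19), $\mathcal E\le K_1K_2\sqrt\epsilon\,(\beta+W)$. This is at most $\frac12(\beta+W)$ when $\epsilon\le(2K_1K_2)^{-2}$.

*The range $r\ge r_+$.* Here $z$ is bounded below, $N=O(\epsilon r^{-7})$ and $D/\Sigma=O(r^2)$. Hence $\mathcal E+W+\Omega C\le K_3\,\epsilon\beta$. This is at most $\beta/2$ when $\epsilon\le(2K_3)^{-1}$.

Insert these bounds in (20) and (18), respectively, and use (16) and $\Omega<1$. For all $r>r_-$ and all $\vartheta$ we obtain

$$A\ge\beta,\qquad B\ge0,\qquad C\ge0,\qquad \Gamma\equiv A+C-B\ge\tfrac12(\beta+C). \tag{21}$$

For $a=0$ the source is diagonal. Its density and principal pressures are given by

$$8\pi\Omega^2\,(\rho,\;p_\parallel,\;p_\perp)=(A+C,\;C-A,\;B)$$

on either side of a horizon. The DEC and SEC then follow directly from (21).

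## IV. Axially symmetric case

### A. Energy conditions

The inequalities (21) hold for every $a$. With rotation, the source also carries an energy flux and a shear stress, both proportional to $\Pi$. From (11) and (17),

$$\Pi^2\le\frac{4a^2\,\Xi\,\epsilon\,r_-^5}{r^5\Sigma^2}\,C\le\frac{\beta C}{16},\qquad\text{provided}\quad 64a^2\,\Xi\,r_-\,\epsilon\le\eta b. \tag{22}$$

The metrics $g$ and $\bar g$ have the same causal vectors, so we can work in the frame of Section II. Where $\Delta<0$ we exchange the labels $0$ and $1$, so that $0$ is always the timelike direction. The only off-diagonal components of $8\pi\theta$ are then $(0j)$ and $(1k)$, with $\{j,k\}=\{2,3\}$. Their squares add up to $\Pi^2$.

The DEC is equivalent to $\theta(X,Y)\ge0$ for all future null vectors $X=(1,\mathbf n)$ and $Y=(1,\mathbf m)$. Let $\perp$ denote the components $2,3$, and put

$$\sigma=\tfrac12\left(|\mathbf n_\perp|^2+|\mathbf m_\perp|^2\right)\in[0,1].$$

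Then $|n_1m_1|\le1-\sigma$ and $|\mathbf n_\perp\cdot\mathbf m_\perp|\le\sigma$. The off-diagonal terms contribute at most $|\Pi|(|\mathbf n_\perp|+|\mathbf m_\perp|)\le2|\Pi|\sqrt\sigma$ in absolute value. Therefore

$$\begin{aligned}8\pi\theta(X,Y)&\ge A+C-|A-C|(1-\sigma)-B\sigma-2|\Pi|\sqrt\sigma\\ &=2\min(A,C)(1-\sigma)+\Gamma\sigma-2|\Pi|\sqrt\sigma\\ &\ge\min\{2A,\,2C,\,\Gamma/2\}-2\Pi^2/\Gamma .\end{aligned} \tag{23}$$

The last step uses $2|\Pi|\sqrt\sigma\le\Gamma\sigma/2+2\Pi^2/\Gamma$. By (21), the minimum is at least $\frac14\min(\beta,C)$. By (21) and (22),

$$\frac{2\Pi^2}{\Gamma}\le\frac{\beta C}{4(\beta+C)}\le\frac14\min(\beta,C).$$

This proves the DEC.

The trace-reversed tensor $\hat\theta=\theta-\frac12(\operatorname{tr}_g\theta)\,g$ is obtained from (8) by exchanging $A$ and $B$. For a causal vector $X=(1,\mathbf n)$, with $|\mathbf n|\le1$,

$$\begin{aligned}8\pi\hat\theta(X,X)&\ge B(1-n_1^2)+C(1+n_1^2)+A|\mathbf n_\perp|^2-2|\Pi||\mathbf n_\perp|\\&\ge C-\frac{\Pi^2}{A}\ge\frac C2 .\end{aligned} \tag{24}$$

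This proves the SEC. Both conditions extend to the horizons by continuity. They also hold for the Maxwell field and are preserved under sums. Part 1 of the theorem follows.

### B. Causal structure

For a rotating BH, counting the roots of $\Delta$ does not by itself establish global hyperbolicity. We use a two-dimensional projection in the spirit of [16]. Define

$$S=\sqrt{(r^2+a^2)^2-a^2\Delta},\qquad \frac{dr_*}{dr}=\frac S\Delta,\qquad \kappa_+=\frac{\Delta'(r_+)}{2(r_+^2+a^2)}>0. \tag{25}$$

The radicand is clearly positive where $\Delta\le0$. To handle $r>r_+$, note that $r^2+a^2-D$ is convex and takes the values $r_-^2+a^2<r_+^2+a^2$ at $r_-$ and $r_+$. It is therefore positive for $r\ge r_+$. So $S>0$ everywhere once

$$\Omega(r_+)\ge \frac{a^2}{r_+^2+a^2},$$

which holds for small $\epsilon$. This is the last restriction on $\epsilon$. Together with those in Section III C and (22), it defines $\epsilon_0$.

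In the exterior set

$$U=-e^{\kappa_+(r_*-t)},\qquad V=e^{\kappa_+(r_*+t)},\qquad \varphi=\phi-\frac{a\,t}{r_+^2+a^2}.$$

The function $2\kappa_+S/\Delta$ has residue one at $r_+$. Hence $UV$ continues to an analytic function of $r\in(r_-,r_c)$ with negative derivative. It vanishes at $r_+$ and tends to $-\infty$ at $r_c$.

Near $r_-$ we have $|\Delta|\sim(r-r_-)^{1-\epsilon}$. Unlike in the seed, $r_*$ therefore has a *finite* limit there. We choose the integration constant so that $UV\to1$, and define $\mathcal K=\{UV<1\}\times S^2$.

To check regularity at $UV=0$, write $\Sigma_+=\Sigma|_{r=r_+}$. Then

$$\omega=\frac{\Sigma_+}{r_+^2+a^2}\,dt-a\sin^2\vartheta\,d\varphi,\qquad \chi=(r^2+a^2)\,d\varphi+\frac{a(r^2-r_+^2)}{r_+^2+a^2}\,dt .$$

The form $UV\,dt=(U\,dV-V\,dU)/2\kappa_+$ is analytic, and so is $(r-r_+)\,dt$. The only terms of $\bar g$ that are not manifestly analytic combine into

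$$\frac\Sigma\Delta\,dr^2-\frac{\Delta\,\Sigma_+^2}{\Sigma\,(r_+^2+a^2)^2}\,dt^2=\frac{\Delta\,\Sigma}{\kappa_+^2S^2\,UV}\,dU\,dV+O\big((r-r_+)^2\big)\,dt^2 .$$

The ratio $\Delta/UV$ is analytic and strictly negative. Thus $g$ is analytic and nondegenerate on $\mathcal K$. The Maxwell field is analytic there as well.

The inverse metric is

$$\Sigma\,\bar g^{-1}=-\frac{[(r^2+a^2)\partial_t+a\partial_\phi]^2}{\Delta}+\Delta\,\partial_r^2+\Delta_\vartheta\,\partial_\vartheta^2+\frac{[a\sin^2\vartheta\,\partial_t+\partial_\phi]^2}{\Delta_\vartheta\sin^2\vartheta}. \tag{26}$$

With $k=a^2(1-\sin^2\vartheta/\Delta_\vartheta)\in[0,a^2]$, it gives

$$\Sigma\,\bar g^{-1}(dU,dU)=-\kappa_+^2U^2k\le0,\qquad \Sigma\,\bar g^{-1}(dV,dV)=-\kappa_+^2V^2k\le0,$$

$$\Sigma\,\bar g^{-1}(dU,dV)=\kappa_+^2\,\frac{UV}{\Delta}\,(2S^2+k\Delta)<0. \tag{27}$$

So $dU$ and $dV$ are causal covectors in the same cone. Both $U$ and $V$ are nondecreasing along future-directed causal curves, and $U+V$ has timelike gradient. In particular, no future-inextendible causal curve can remain in a compact set [17].

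Along such a curve, either $U+V\to\infty$ or $(U,V)$ converges. In the second case the limit must satisfy $UV=1$ with $U,V>0$, so that $U+V\ge2$. The time-reversed statement holds toward the past. Every inextendible causal curve therefore crosses $U+V=0$ exactly once, and this hypersurface is a Cauchy surface. Since $\Delta<0$ throughout $r_-<r<r_+$, part 2 is proved.

A causal curve that enters the BH region $U,V>0$ has both coordinates bounded, because $UV<1$. It ends at a point $(U_0,V_0)$ of the spacelike curve $UV=1$. Its past meets the Cauchy surface within the compact set $-U_0\le V\le V_0$. This is the sense in which the boundary is spacelike, as for Schwarzschild. An infalling observer sees only a finite interval of advanced time to the future of that surface.

### C. The singularity

The trace of (1) gives $R=4\Lambda+2(A-B)/\Omega^2$. As $x=r-r_-\to0$, we have $u\simeq\epsilon/x$ and $N\simeq\epsilon(1+\epsilon)/x^2$. Equations (18) and (19) yield

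$$R\simeq-\frac{\epsilon(1-\epsilon)\,|D'(r_-)|}{\Sigma\,\Omega^3\,x}\;\propto\;-x^{-1-3\epsilon}. \tag{28}$$

The divergence is uniform in $\vartheta$, so it cannot be avoided by leaving the equatorial plane.

Consider a causal geodesic with affine parameter $s$ and tangent $X$. Normalize it by $g(X,X)=-\delta$, with $\delta\in\{0,1\}$. Let $E=-p_t$, $L=p_\phi$ and $d\lambda=ds/(\Omega^2\Sigma)$, and define

$$P=(r^2+a^2)E-aL,\qquad \Theta=\Delta_\vartheta\,p_\vartheta^2+\frac{(L-aE\sin^2\vartheta)^2}{\Delta_\vartheta\sin^2\vartheta}.$$

Hamilton's equations and (26) give

$$\Big(\frac{dr}{d\lambda}\Big)^2=P^2-\Delta\,(\Theta+\delta\,\Omega^2\Sigma),\qquad \frac{dt}{d\lambda}=\frac{(r^2+a^2)P}{\Delta}+\frac{a(L-aE\sin^2\vartheta)}{\Delta_\vartheta}, \tag{29}$$

$$\Big|\frac{d\Theta}{d\lambda}\Big|=\delta\,\Omega^2a^2\Delta_\vartheta\,|p_\vartheta\sin2\vartheta|\le\delta\,a^2\sqrt{\Xi\,\Theta}. \tag{30}$$

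Thus $\Theta$ is bounded on finite intervals of $\lambda$. For light rays it is conserved, so null geodesics remain integrable.

Near $r_-$, equation (29) implies $(dr/d\lambda)^2\ge c\,x^{1+\epsilon}$ for some $c>0$. This is immediate for timelike geodesics and for null ones with $\Theta>0$. For a null geodesic with $\Theta=0$ it follows from $P=E\Sigma\neq0$. Since $\epsilon<1$, the boundary is reached at finite $\lambda$, and hence at a finite value $s_*$ of $s$.

It follows that $\Theta$ and $dr/d\lambda$ are bounded. Then $|dx/ds|=O(x^{-2\epsilon})$, which integrates to

$$x^{1+2\epsilon}=O(s_*-s). \tag{31}$$

Inside the BH, the timelike frame component of $X$ has magnitude $|dr/ds|/\sqrt{|F|}$. Equations (24) and (17) therefore give

$$R_{\mu\nu}X^\mu X^\nu+\Lambda\ge\frac N2\Big(\frac{dr}{ds}\Big)^2\ge\frac\epsilon2\Big(\frac{d\ln z}{ds}\Big)^2 .$$

By the Cauchy–Schwarz inequality,

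$$\int_{s_0}^{s}(s_*-s')\Big(\frac{d\ln z}{ds'}\Big)^2ds'\ge\frac{\ln^2[z(s_0)/z(s)]}{\ln[(s_*-s_0)/(s_*-s)]}.$$

By (31), the right-hand side diverges as $s\to s_*$. Hence

$$\int_{s_0}^{s_*}ds\int_{s_0}^{s}ds'\,R_{\mu\nu}X^\mu X^\nu=\infty . \tag{32}$$

Divergence of this double integral is the sufficient condition of Clarke and Królak for a Tipler-strong singularity [18]. Part 3 is proved.

It remains to exclude other incomplete timelike geodesics. By the reflection symmetries of $\mathcal K$, it suffices to consider a future-directed one with $U<0$ and $V\to\infty$. Suppose its proper time is finite.

In the exterior, $|dr/ds|\le P/(\Omega^2\Sigma)$ is bounded, so $r$ has a finite limit $r_\infty$. The range of $\lambda$ is finite and $\Theta$ is bounded. If $r_+<r_\infty<r_c$, then $t$ is bounded by (29), which contradicts $V\to\infty$.

If $r_\infty=r_+$, the inequality $P^2\ge\Delta\,\Omega^2\Sigma$ excludes $P(r_+)=0$. Thus $P(r_+)>0$ and $dr/d\lambda=-P+O(\Delta)$. Since $S=r^2+a^2+O(\Delta)$, the poles cancel in $d(t+r_*)/d\lambda$. So $V$ is again bounded, a contradiction. The only remaining possibility is $r_\infty=r_c<\infty$.

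If a spacetime has a $C^2$ extension, some timelike geodesic leaves it in finite proper time with bounded curvature scalars [19]. For $\Lambda=0$, every incomplete timelike geodesic tends to $r=r_-$, where (28) rules this out. This completes the proof of the theorem. ∎

## V. Conclusions

The inner horizon of any subextremal KN or KN–de Sitter BH can be removed by stationary hair that obeys the DEC and SEC everywhere. The solutions are given in closed form by (2) and (15). Within the Kerr–Schild class, the same goal is incompatible even with the NEC.

The interior geometry shows how weak hair can have this effect. At fixed $t,\vartheta,\phi$, the proper time to the singularity scales as $\tau\sim x^{(1+3\epsilon)/2}$. The three spatial directions contract as $\tau^{p_i}$, with

$$(p_1,p_2,p_3)=\frac{1}{1+3\epsilon}\,(1+\epsilon,\;2\epsilon,\;2\epsilon).$$

A regular Cauchy horizon corresponds to $(1,0,0)$. Any $\epsilon>0$ gives $p_1<1$, which makes $r_*$ finite, and $p_2=p_3>0$, which shrinks the spheres to zero area.

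The exterior hair can be arbitrarily weak, but it cannot vanish. By Hawking's conservation theorem [17], a conserved source that obeys the DEC and vanishes on a Cauchy surface vanishes throughout its development. Such a source cannot be confined behind the horizons of the two-ended BH.

As in [10], $\theta_{\mu\nu}$ is an effective anisotropic source, and we have not derived it from a matter Lagrangian. The bound $\epsilon_0$ is sufficient but has not been optimized, and we have not studied dynamical stability.

## References

[1] K. Akiyama et al., Astrophys. J. Lett. **875**, L1 (2019).

[2] E. Poisson and W. Israel, Phys. Rev. D **41**, 1796 (1990); J. Luk and J. Sbierski, arXiv:2604.04877.

[3] G. W. Gibbons and K. Maeda, Nucl. Phys. B **298**, 741 (1988); D. Garfinkle, G. T. Horowitz and A. Strominger, Phys. Rev. D **43**, 3140 (1991).

[4] R.-G. Cai, L. Li and R.-Q. Yang, JHEP **03**, 263 (2021).

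[5] T. Hale, R. A. Hennigar and D. Kubizňák, arXiv:2506.20802.

[6] J. Ovalle, arXiv:2305.00030; F. Tello-Ortiz, arXiv:2610.38826.

[7] J.-P. Ye, Y.-X. Li, R.-Q. Yang and L. Li, arXiv:2609.16698.

[8] Y. Brihaye, C. Herdeiro and E. Radu, Phys. Lett. B **760**, 279 (2016); O. J. C. Dias, G. T. Horowitz and J. E. Santos, JHEP **12**, 179 (2021).

[9] R. Casadio, A. Giusti and J. Ovalle, arXiv:2303.02713.

[10] P. León, B. Mishra, Y. Gómez-Leyton and F. Tello-Ortiz, Phys. Dark Univ. **47**, 101762 (2025), arXiv:2412.01862.

[11] J. Ovalle, Phys. Rev. D **95**, 104019 (2017); Phys. Lett. B **788**, 213 (2019); E. Contreras, J. Ovalle and R. Casadio, Phys. Rev. D **103**, 044020 (2021).

[12] J. Ovalle, arXiv:2607.14910 (the case $n=-2$).

[13] M. Azreg-Aïnou, arXiv:1401.0787; C. Bambi, L. Modesto and L. Rachwał, arXiv:1611.00865; E. Franzin, S. Liberati, J. Mazza and V. Vellucci, arXiv:2207.08864.

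[14] A. J. S. Hamilton and G. Polhemus, Phys. Rev. D **84**, 124055 (2011).

[15] B. Carter, Commun. Math. Phys. **10**, 280 (1968); J. F. Plebański, Ann. Phys. **90**, 196 (1975); M. Gürses and F. Gürsey, J. Math. Phys. **16**, 2385 (1975). For energy conditions in this class, see A. Burinskii, E. Elizalde, S. R. Hildebrandt and G. Magli, arXiv:gr-qc/0109085, and H. Maeda, arXiv:2107.04791.

[16] P. T. Chruściel, C. R. Ölz and S. J. Szybka, Phys. Rev. D **86**, 124041 (2012).

[17] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973), Secs. 4.3 and 6.4.

[18] F. J. Tipler, Phys. Lett. A **64**, 8 (1977); C. J. S. Clarke and A. Królak, J. Geom. Phys. **2**, 127 (1985).

[19] H. Ringström, *The Cauchy Problem in General Relativity* (European Mathematical Society, 2009).
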